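\documentclass[a4paper,12pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[left=2.5cm,right=2.5cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\di}{\,\mathrm{d}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\NL}{\mathrm{NL}}
\newcommand{\redb}{\mathscr{F}}
\newcommand{\Leb}{\mathscr{L}}
\renewcommand{\phi}{\varphi}
\renewcommand{\rho}{\varrho}
\renewcommand{\theta}{\vartheta}
\DeclareMathOperator{\Tan}{Tan}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A maximum principle for fractional blow-ups]{A maximum principle for blow-ups of sets with finite distributional fractional perimeter}
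\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Comi and Stefani describing the blow-ups of sets with locally finite distributional fractional perimeter. Its separate assertions all follow from one maximum principle on the real line, which shows more: every non-trivial blow-up at a point of the fractional reduced boundary is a half-space. We also give a direct proof of their Leibniz rule for intersections, and deduce that blow-ups are unique.
\end{abstract}

\keywords{Fractional gradient, fractional perimeter, blow-up, maximum principle, Leibniz rule}
\subjclass[2020]{Primary 26B30. Secondary 28A75}

\maketitle

\section{Introduction}

\subsection{Fractional variation and reduced boundary}

Fix $\alpha\in(0,1)$. The \emph{fractional $\alpha$-gradient} of $f\colon\R^n\to\R$ is
\begin{equation}\label{eq:grad}
\nabla^\alpha f(x)=\int_{\R^n}\big(f(y)-f(x)\big)\,K(y-x)\di y,
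\qquad
K(z)=\mu_{n,\alpha}\,\frac{z}{|z|^{n+\alpha+1}},
\end{equation}
where $\mu_{n,\alpha}>0$ is the usual normalizing constant, see~\cite{CS19,SS15}. The integral converges everywhere if $f$ is bounded and Lipschitz. It defines an $L^1$ function if
\[
[f]_{W^{\alpha,1}}=\int_{\R^n}\int_{\R^n}\frac{|f(y)-f(x)|}{|y-x|^{n+\alpha}}\di y\di x<+\infty,
\]
in particular if $f\in C^\infty_c(\R^n)$. Thus every $u\in L^\infty(\R^n)$ has a distributional fractional gradient $D^\alpha u=(D^\alpha_1u,\dots,D^\alpha_nu)$, given by
\[
\langle D^\alpha u,\phi\rangle=-\int_{\R^n}u\,\nabla^\alpha\phi\di x,
\qquad\phi\in C^\infty_c(\R^n).
\]
For $n=1$ it is denoted by $\de^\alpha u$. One writes $u\in BV^{\alpha,\infty}_\loc(\R^n)$ when $D^\alpha u$ is a Radon measure, and $u\in BV^{\alpha,\infty}(\R^n)$ when this measure is finite.

Let $\chi_E\in BV^{\alpha,\infty}_\loc(\R^n)$. As in~\cite{CS19}, the \emph{fractional reduced boundary} $\redb^\alpha E$ consists of the points $x\in\supp|D^\alpha\chi_E|$ at which
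\[
\nu^\alpha_E(x)=\lim_{r\to0^+}\frac{D^\alpha\chi_E(B_r(x))}{|D^\alpha\chi_E|(B_r(x))}
\]
exists and is a unit vector. The \emph{blow-ups} of $E$ at $x$ are the $L^1_\loc$ limits of $(E-x)/r_k$ along sequences $r_k\to0^+$, and they form the family $\Tan(E,x)$. Sets that differ by a Lebesgue null set are identified, and $E^t$ denotes the set of points where $E$ has density~$t$.

\subsection{The shape of blow-ups}

Comi and Stefani proved in~\cite[Th.~1.7]{CS24} that blow-ups on $\redb^\alpha E$ are products $\R^{n-1}\times M$, where $M$ has the properties (i)--(iv) below. Our main purpose is to give a simpler proof of their theorem. The proof also determines~$M$.

\begin{theorem}[Shape of blow-ups]\label{res:blowup}
Assume that $\chi_E\in BV^{\alpha,\infty}_\loc(\R^n)$ and that $x\in\redb^\alpha E$ has normal $\nu^\alpha_E(x)=\e_n$. Then every $F\in\Tan(E,x)$ has the form
\[
F=\R^{n-1}\times M,\qquad M=(m,+\infty),\qquad m\in[-\infty,+\infty].
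\]
Moreover:
\begin{enumerate}[label=(\roman*),itemsep=.5ex]
\item $\chi_M\in BV^{\alpha,\infty}_\loc(\R)$ and $\de^\alpha\chi_M\ge0$;
\item each of $|M|$ and $|M^c|$ is either $0$ or $+\infty$;
\item $\operatorname{ess\,sup}M=+\infty$ whenever $|M|=+\infty$;
\item if $M\ne\emptyset,\R$, then $M=(m,+\infty)$ with $m\in\R$.
\end{enumerate}
\end{theorem}

In~\cite{CS24}, point (iv) carries the additional hypothesis that $M$ has finite perimeter, and each of (ii)--(iv) has its own proof. Point (ii) uses the mapping properties of Riesz potentials. Point (iii) uses a Gauss--Green formula, which comes from a Leibniz rule and ultimately from the fine properties of $W^{\alpha,1}$ functions. Point (iv) is a computation on finite unions of intervals. Later, Stefani~\cite[Th.~1.2]{S26} used iterated tangent measures to show that, at $|D^\alpha\chi_E|$-almost every point, the non-trivial blow-ups with locally finite perimeter are half-spaces. He left open whether this holds at every point of $\redb^\alpha E$. Theorem~\ref{res:blowup} shows that it does, with no assumption on the perimeter.

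We split the proof into three propositions. The first is known, see~\cite[Th.~5.3 and Prop.~5.9]{CS19}. We reprove it with a single cut-off function, so that no integration by parts on balls is needed.

\begin{proposition}[Decay and orientation]\label{res:decay}
Let $\chi_E\in BV^{\alpha,\infty}_\loc(\R^n)$ and $x\in\redb^\alpha E$. Then
\begin{equation}\label{eq:decay}
|D^\alpha\chi_E|(B_r(x))\le C_{n,\alpha}\,r^{n-\alpha}
\quad\text{for all small } r>0.
\end{equation}
If $F\in\Tan(E,x)$, then $D^\alpha\chi_F$ is $\nu^\alpha_E(x)$ times a non-negative measure.
\end{proposition}

The second takes the place of~\cite[Props.~1.8 and~1.9]{CS24}. Only the sign of $\de^\alpha\chi_M$ matters, so we do not have to factorize any measure.

\begin{proposition}[Reduction to the line]\label{res:split}
If $F\subset\R^n$ is measurable, $D^\alpha_i\chi_F=0$ for $i<n$ and $D^\alpha_n\chi_F\ge0$, then $F=\R^{n-1}\times M$ with $\de^\alpha\chi_M\ge0$.
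\end{proposition}

The third is the new ingredient, and it replaces the three arguments for (ii)--(iv).

\begin{proposition}[Rigidity on the line]\label{res:line}
If $M\subset\R$ is measurable and $\de^\alpha\chi_M\ge0$, then $M=(m,+\infty)$ for some $m\in[-\infty,+\infty]$.
\end{proposition}

The idea is to look at a primitive $W$ of $2\chi_M-1$. The hypothesis says that $W$ is subharmonic for the fractional Laplacian of order $1+\alpha$, and so $W$ must be flat at any local maximum. On the other hand, $W$ has slope $\pm1$, and the hypothesis prevents the slope from changing sign too often, so $W$ is nowhere flat. Hence $W$ has no local maximum. The fact that a non-local subsolution is regular at points where it is touched from above is familiar from the theory of viscosity solutions, see Caffarelli and Silvestre~\cite[Lem.~3.3]{CaS09}. We prove the case we need directly.

\subsection{Intersections and uniqueness}

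The remaining two results play no role in the proof of Theorem~\ref{res:blowup}. The first is the other principal result of Comi and Stefani's paper, \cite[Th.~1.1]{CS24}. Let $P_\alpha(F)=[\chi_F]_{W^{\alpha,1}}$, let $D^\alpha_{\mathrm s}$ denote the singular part of $D^\alpha$, and set
\[
\nabla^\alpha_\NL(f,g)(x)=\int_{\R^n}\big(f(y)-f(x)\big)\big(g(y)-g(x)\big)K(y-x)\di y.
\]

\begin{theorem}[Leibniz rule]\label{res:leibniz}
Let $\chi_E\in BV^{\alpha,\infty}_\loc(\R^n)$ and $P_\alpha(F)<+\infty$. Then $\chi_{E\cap F}\in BV^{\alpha,\infty}_\loc(\R^n)$ and
\begin{equation}\label{eq:leibniz}
D^\alpha\chi_{E\cap F}=\chi_{F^1}D^\alpha\chi_E+T\,\Leb^n,
\qquad
T=\chi_E\nabla^\alpha\chi_F+\nabla^\alpha_\NL(\chi_E,\chi_F).
\end{equation}
The function $T$ and both of its summands have $L^1$ norm at most $\mu_{n,\alpha}P_\alpha(F)$, and $\nabla^\alpha_\NL(\chi_E,\chi_F)$ has zero integral. In particular, $D^\alpha\chi_{E\cap F}-\chi_{F^1}D^\alpha\chi_E$ has total variation at most $\mu_{n,\alpha}P_\alpha(F)$, and $D^\alpha_{\mathrm s}\chi_{E\cap F}=\chi_{F^1}D^\alpha_{\mathrm s}\chi_E$. If $F$ is bounded, then $\chi_{E\cap F}\in BV^{\alpha,\infty}(\R^n)\cap L^1(\R^n)$ and
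\begin{equation}\label{eq:GG}
D^\alpha\chi_E(F^1)=-\int_E\nabla^\alpha\chi_F\di x.
\end{equation}
\end{theorem}

We keep the mollification scheme of~\cite{CS24}. There, the passage to the limit rests on two results about the Hausdorff measure $\mathscr H^{n-\alpha}$, namely \cite[Prop.~3.1]{PS20} and~\cite[Cor.~5.4]{CS19}. We replace both by~\eqref{eq:decay} and the differentiation of measures, adapting the classical argument for the Lebesgue points of Sobolev functions.

Finally, the two theorems together give the uniqueness of blow-ups, which is listed as an open problem in~\cite[Sec.~1.4]{CS19}.

\begin{corollary}[Uniqueness of blow-ups]\label{res:unique}
If $\chi_E\in BV^{\alpha,\infty}_\loc(\R^n)$ and $x\in\redb^\alpha E$, then, as $r\to0^+$, the sets $(E-x)/r$ converge in $L^1_\loc(\R^n)$ to $\emptyset$, to $\R^n$, or to $\{y:y\cdot\nu^\alpha_E(x)>0\}$.
\end{corollary}

\section{Proofs of the statements}

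Below, $C$ denotes a constant depending only on $n$ and $\alpha$, and $(\rho_\eps)$ is a family of standard mollifiers. We fix a radially non-increasing $\eta\in C^\infty_c(B_2)$ with $\eta=1$ on $B_1$, and we set $\eta_{x,r}(y)=\eta((y-x)/r)$.

Let $u\in L^\infty(\R^n)$ and $\phi\in C^\infty_c(\R^n)$. By scaling,
\begin{equation}\label{eq:cutoff}
|\langle D^\alpha u,\eta_{x,r}\rangle|\le\|u\|_{L^\infty}\|\nabla^\alpha\eta_{x,r}\|_{L^1}=C\|u\|_{L^\infty}\,r^{n-\alpha}.
\end{equation}
By Fubini's Theorem and the oddness of $K$, we have $D^\alpha f=\nabla^\alpha f$ for bounded Lipschitz~$f$, and
\begin{equation}\label{eq:conv}
\nabla^\alpha(\phi*u)=(\nabla^\alpha\phi)*u=\phi*D^\alpha u.
\end{equation}

The only facts we import from fractional calculus are two identities for $f\in C^\infty_c(\R^n)$. First, $\nabla^\alpha f$ is a constant multiple of $|\cdot|^{1-n-\alpha}*\nabla f$, see~\cite[Cor.~2.3]{CS19}, so that
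\begin{equation}\label{eq:curl}
\nabla^\alpha_j\de_if=\nabla^\alpha_i\de_jf
\quad\text{for all } i,j.
\end{equation}
Second, the fractional Fundamental Theorem of Calculus (see~\cite{SS15} and~\cite[Th.~3.12]{CS19}) states that, for all $x,h\in\R^n$,
\begin{equation}\label{eq:ftc}
f(x+h)-f(x)=\int_{\R^n}G_h(y)\cdot\nabla^\alpha f(x-y)\di y,
\end{equation}
where $G_h=G(\cdot+h)-G$ and $G(y)=\gamma_{n,\alpha}\,y\,|y|^{\alpha-n-1}$ for a constant $\gamma_{n,\alpha}$. In Fourier variables, this is the identity $(-i\xi|\xi|^{-\alpha-1})\cdot(i\xi|\xi|^{\alpha-1})=1$. The function $G_h$ is locally integrable and is $O(|y|^{\alpha-n-1})$ at infinity, so $\|G_h\|_{L^1}=C|h|^\alpha$ by scaling. Convolving with $u$ and using~\eqref{eq:conv}, we see that \eqref{eq:curl} and~\eqref{eq:ftc} also hold for $f=\phi*u$.

\subsection{Proof of Proposition~\ref{res:decay}}

Take $x=0$ and write $\nu=\nu^\alpha_E(0)$, $\sigma=|D^\alpha\chi_E|$ and $\lambda=\nu\cdot D^\alpha\chi_E$. By assumption, $\lambda(B_r)/\sigma(B_r)\to1$ as $r\to0^+$. For $0<t<1$, the set $\{\eta_{0,r}>t\}$ is a centered ball with radius between $r$ and $2r$. Hence, for small $r$, \eqref{eq:cutoff} gives
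\[
\tfrac12\,\sigma(B_r)\le\int_0^1\lambda(\{\eta_{0,r}>t\})\di t=\int_{\R^n}\eta_{0,r}\di\lambda\le Cr^{n-\alpha},
\]
which is~\eqref{eq:decay}.

Next we argue as in De Giorgi's classical proof. Write $D^\alpha\chi_E=\omega\,\sigma$ with $|\omega|=1$. Since $|\omega-\nu|^2=2(1-\omega\cdot\nu)$, the Cauchy--Schwarz inequality and~\eqref{eq:decay} yield
\[
\int_{B_r}|\omega-\nu|\di\sigma\le\sigma(B_r)\Big(2-2\,\frac{\lambda(B_r)}{\sigma(B_r)}\Big)^{1/2}=o(r^{n-\alpha}).
\]
Therefore, for $0\le\phi\in C^\infty_c(\R^n)$,
\[
-\int_{E/r}\nabla^\alpha\phi\di y
=r^{\alpha-n}\int_{\R^n}\phi(y/r)\,\omega\di\sigma
=\nu\,r^{\alpha-n}\int_{\R^n}\phi(y/r)\di\sigma+o(1).
\]
If $E/r_k\to F$, the left-hand side tends to $\langle D^\alpha\chi_F,\phi\rangle$ along $r_k$, because $\nabla^\alpha\phi\in L^1$. So $\langle D^\alpha\chi_F,\phi\rangle$ is a non-negative multiple of $\nu$ for every $\phi\ge0$. The claim follows, since non-negative distributions are measures.
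\qed

\subsection{Proof of Proposition~\ref{res:split}}

We may assume $n\ge2$. Let $\phi\in C^\infty_c(\R^n)$, $f=\phi*\chi_F$ and $i<n$. By~\eqref{eq:curl} and~\eqref{eq:conv},
\[
\nabla^\alpha_j\de_if=\nabla^\alpha_i\de_jf=(\de_j\phi)*D^\alpha_i\chi_F=0
\quad\text{for all } j.
\]
By~\eqref{eq:ftc}, the function $\de_if=(\de_i\phi)*\chi_F$ is constant, and the constant is $0$ because $f$ is bounded. As $\phi$ is arbitrary, $F=\R^{n-1}\times M$ for some measurable $M\subset\R$.

Now choose $\phi(y)=\psi(y_1,\dots,y_{n-1})\,\zeta(y_n)$ with $\psi,\zeta\ge0$ and $\int\psi=1$, so that $f(y)=(\zeta*\chi_M)(y_n)$. By scaling, $\int_{\R^{n-1}}K_n(z,t)\di z$ is a positive multiple of the one-dimensional kernel $t\,|t|^{-2-\alpha}$. Hence $(\zeta*\de^\alpha\chi_M)(y_n)$ is a positive multiple of $\nabla^\alpha_nf(y)=(\phi*D^\alpha_n\chi_F)(y)\ge0$. This holds for every test function $\zeta\ge0$, so $\de^\alpha\chi_M\ge0$.
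\qed

\subsection{Proof of Proposition~\ref{res:line}}

Let $w=2\chi_M-1$ and let $W$ be a primitive of $w$. Set $w_\eps=\rho_\eps*w$ and $W_\eps=\rho_\eps*W$. Then $W_\eps'=w_\eps$, $|w_\eps|\le1$, $W_\eps\to W$ uniformly, and $\nabla^\alpha w_\eps\ge0$ by~\eqref{eq:conv}.

\smallskip
\emph{Step 1: $W$ is nowhere flat.}
Since $\nabla^\alpha w_\eps\ge0$, its integral over any interval of length $r$ is at most $Cr^{1-\alpha}$, by~\eqref{eq:cutoff}. Fix $t_0\in\R$ and $r>0$. Integrating~\eqref{eq:ftc} for $f=w_\eps$ and letting $\eps\to0^+$, we get
\begin{equation}\label{eq:transl}
\int_{t_0}^{t_0+r}|w(t+h)-w(t)|\di t\le C_0\,|h|^\alpha r^{1-\alpha}
\quad\text{for all } h\in\R,
\end{equation}
where $C_0$ depends only on $\alpha$. Choose $\delta\in(0,1)$ with $C_0\delta^\alpha\le\frac12$. Comparing $w(t)$ with the average of $w$ over $(t,t+\delta r)$, we have
\[
1=|w(t)|\le\frac1{\delta r}\int_0^{\delta r}|w(t+h)-w(t)|\di h+\frac{|W(t+\delta r)-W(t)|}{\delta r}.
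\]
We integrate over $t\in(t_0,t_0+r)$. By~\eqref{eq:transl}, the first term on the right contributes at most $r/2$. Adding and subtracting $W(t_0)$ in the second term, we obtain
\begin{equation}\label{eq:notflat}
\int_0^{2r}|W(t_0+s)-W(t_0)|\di s\ge\frac{\delta}{4}\,r^2
\quad\text{for all } t_0\in\R \text{ and } r>0.
\end{equation}

\smallskip
\emph{Step 2: the maximum principle.}
Suppose that there are $a\in M^1$ and $b\in M^0$ with $a<b$. Then $W'(a)=1$ and $W'(b)=-1$, so neither $a$ nor $b$ maximizes $W$ on $[a,b]$. Let $t_\eps$ maximize $W_\eps$ on $[a,b]$. Along a sequence $\eps\to0^+$, the points $t_\eps$ converge to a maximizer $t_0\in(a,b)$ of $W$, and we may assume that $[t_\eps-d,t_\eps+d]\subset[a,b]$ for a fixed $d>0$.

Set $V_\eps(s)=W_\eps(t_\eps)-W_\eps(t_\eps+s)$. Then $V_\eps\ge0$ on $[-d,d]$ and $|V_\eps(s)|\le|s|$ on $\R$. Moreover $w_\eps(t_\eps)=0$, so $V_\eps(s)=O(s^2)$ as $s\to0$. We can thus integrate by parts with no boundary terms:
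\[
0\le\nabla^\alpha w_\eps(t_\eps)
=-\mu_{1,\alpha}\int_\R\frac{s\,V_\eps'(s)}{|s|^{2+\alpha}}\di s
=-(1+\alpha)\,\mu_{1,\alpha}\int_\R\frac{V_\eps(s)}{|s|^{2+\alpha}}\di s.
\]
It follows that, for $0<2r\le d$,
\[
\frac1{(2r)^{2+\alpha}}\int_0^{2r}|V_\eps|\di s
\le\int_{-d}^d\frac{V_\eps(s)}{|s|^{2+\alpha}}\di s
\le\int_{|s|>d}\frac{\di s}{|s|^{1+\alpha}}
=\frac{2}{\alpha d^\alpha}.
\]
Letting $\eps\to0^+$, we find that the integral in~\eqref{eq:notflat} is $O(r^{2+\alpha})$ as $r\to0^+$, a contradiction.

Hence no point of $M^1$ lies to the left of a point of $M^0$. By Lebesgue's Density Theorem, $M=(m,+\infty)$ with $m=\inf M^1$.
\qed

\subsection{Proof of Theorem~\ref{res:blowup}}

By Propositions~\ref{res:decay} and~\ref{res:split}, $F=\R^{n-1}\times M$, where $\de^\alpha\chi_M$ is a non-negative distribution and hence a Radon measure. This is (i). By Proposition~\ref{res:line}, $M=(m,+\infty)$ with $m\in[-\infty,+\infty]$, and such a set satisfies (ii), (iii) and (iv).
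\qed

\subsection{Proof of Theorem~\ref{res:leibniz}}

Let $\sigma=|D^\alpha\chi_E|$ and $N=\R^n\setminus(F^0\cup F^1)$. We first show that $\sigma(N)=0$. The function
\[
g(y)=\int_{\R^n}\frac{|\chi_F(z)-\chi_F(y)|}{|z-y|^{n+\alpha}}\di z
\]
is integrable and $|N|=0$. By the Lebesgue--Besicovitch Differentiation Theorem, $\sigma$-a.e.\ $x\in N$ belongs to $\redb^\alpha E$ and satisfies $\int_{B_r(x)}g\di y=o(\sigma(B_r(x)))$ as $r\to0^+$. For such an $x$, set $\theta(r)=|F\cap B_r(x)|/|B_r|$. By~\eqref{eq:decay},
\[
|B_r|^2\,\theta(r)\big(1-\theta(r)\big)=|B_r(x)\cap F|\,|B_r(x)\setminus F|\le(2r)^{n+\alpha}\int_{B_r(x)}g\di y=o(r^{2n}).
\]
Being continuous, $\theta$ tends to $0$ or to $1$, which is impossible for $x\in N$. Thus $\sigma(N)=0$.

Let $\phi\in C^\infty_c(\R^n)$, so that $[\phi\chi_F]_{W^{\alpha,1}}<+\infty$. The test functions $\rho_\eps*(\phi\chi_F)$ converge boundedly to $\phi\chi_{F^1}$ outside $N$, with supports in a fixed compact set. Their fractional gradients $\rho_\eps*\nabla^\alpha(\phi\chi_F)$ converge in $L^1$. Hence
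\begin{equation}\label{eq:test}
\int_{F^1}\phi\di D^\alpha\chi_E=-\int_E\nabla^\alpha(\phi\chi_F)\di y.
\end{equation}
Directly from the definitions, for a.e.\ $x$ and a.e.\ $y$ respectively,
\begin{align*}
T(x)&=\int_E\big(\chi_F(y)-\chi_F(x)\big)K(y-x)\di y,\\
\nabla^\alpha(\phi\chi_F)(y)-\chi_F(y)\nabla^\alpha\phi(y)&=\int_{\R^n}\phi(x)\big(\chi_F(y)-\chi_F(x)\big)K(y-x)\di x.
\end{align*}
The first formula gives $|T|\le\mu_{n,\alpha}\,g$, and both summands of $T$ obey the same bound. Since $\|g\|_{L^1}=P_\alpha(F)$, the three $L^1$ estimates follow. Integrating the second formula over $E$ and using~\eqref{eq:test}, we get
\[
-\int_{E\cap F}\nabla^\alpha\phi\di y=\int_{F^1}\phi\di D^\alpha\chi_E+\int_{\R^n}\phi\,T\di x,
\]
which is~\eqref{eq:leibniz}. The integrand defining $\nabla^\alpha_\NL(\chi_E,\chi_F)$ is integrable on $\R^n\times\R^n$ and antisymmetric in $(x,y)$, so its integral vanishes. Finally, if $F$ is bounded, then both measures on the right of~\eqref{eq:leibniz} are finite, and~\eqref{eq:GG} is~\eqref{eq:test} with $\phi=1$ on a ball containing $\overline F$.
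\qed

\subsection{Proof of Corollary~\ref{res:unique}}

We may assume that $x=0$ and $\nu^\alpha_E(0)=\e_n$. Fix $R>0$ and let $u_r=\chi_{(E/r)\cap B_R}$. By~\eqref{eq:leibniz}, \eqref{eq:decay} and scaling, $|D^\alpha u_r|(\R^n)$ stays bounded as $r\to0^+$. Applying~\eqref{eq:ftc} to $\rho_\eps*u_r$, we get $\|u_r(\cdot+h)-u_r\|_{L^1}\le C_R|h|^\alpha$ for small $r$. By the Riesz--Kolmogorov Theorem and Theorem~\ref{res:blowup}, every subsequence of $(2^kE)$ has a further subsequence converging to $\{y_n>m\}$ for some $m\in[-\infty,+\infty]$.

Set
\[
\theta(r)=\frac{|E\cap B_r|}{|B_r|},
\qquad
a_k=\Big|\theta(2^{-k})-\frac12\Big|,
\qquad
\Phi(s)=\frac{|B_1\cap\{0<y_n<s\}|}{|B_1|}.
\]
Every limit point of $(a_k,a_{k+1})$ has the form $(\Phi(s),\Phi(2s))$ with $s=|m|\in[0,+\infty]$. Moreover $\Phi(2s)\ge\Phi(s)$, with equality only if $\Phi(s)\in\{0,\frac12\}$. If $\liminf a_k<t<\limsup a_k$, then $a_k\ge t>a_{k+1}$ for infinitely many $k$. This gives $\Phi(s)=\Phi(2s)=t\in(0,\frac12)$ for some $s$, which is impossible. So $(a_k)$ converges, and its limit is $0$ or $\frac12$.

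If $a_k\to0$, then $m=0$ for every subsequence, so $2^kE\to\{y_n>0\}$. Since this set is a cone, the whole family $E/r$ converges to it. If $a_k\to\frac12$, then $\min\{\theta,1-\theta\}\to0$ along dyadic radii, and hence along all radii. By continuity, $\theta$ tends to $0$ or to $1$, that is, $E/r\to\emptyset$ or $E/r\to\R^n$.
\qed

\end{document}
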